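\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bfe}{\mathbf e}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Algebraic isomorphisms of semicrossed products]{Algebraic isomorphisms of semicrossed products and multivariable dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
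We classify the semicrossed products $C_0(X)\times_\sigma\mb F_n^+$ of arbitrary multivariable dynamical systems up to algebraic isomorphism. The complete invariant is a weakening of Ramsey's partition conjugacy that allows a bounded number of failures along each orbit. It answers a question of Davidson and Katsoulis.

The proof gives an exact formula for the least distortion of an isomorphism. From it we deduce that an isomorphism with $\|\Theta\|\|\Theta^{-1}\|<\sqrt2$ already forces partition conjugacy, and that $\sqrt2$ is best possible.

Finally, we determine when the tensor algebra and the semicrossed product of a system are algebraically isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when the semicrossed products of two multivariable dynamical systems are isomorphic as algebras. No continuity is asked of the isomorphism and no restriction is placed on the systems.

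By a {\bf system} $(X,\sigma)$ we mean proper continuous self-maps $\sigma_1,\dots,\sigma_n$ of a nonempty locally compact Hausdorff space $X$. Its {\bf semicrossed product} $\cS_\sigma=C_0(X)\times_\sigma\mb F_n^+$ is the operator algebra generated by $C_0(X)$ and the elements $\fs_if$, universal for contractions $\fs_i$ with
\[
f\fs_i=\fs_i(f\circ\sigma_i),\qquad f\in C_0(X).
\]
Requiring $[\fs_1\cdots\fs_n]$ to be a row contraction gives the {\bf tensor algebra} $\cA_\sigma$.

For one map, work of Arveson \cite{Arv}, Peters \cite{Pet} and Hadwin and Hoover \cite{HH} led to the theorem of Davidson and Katsoulis \cite{DK1} that algebraic isomorphism is equivalent to conjugacy. For several maps, they proved in \cite{DK2} that algebraic isomorphism implies {\bf piecewise conjugacy}. This means that, once the spaces are identified by a homeomorphism, there is an open cover $\{V_\alpha:\alpha\in\Sym(n)\}$ with $\sigma_i=\tau_{\alpha(i)}$ on $V_\alpha$. They also gave the following example.

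\begin{example}[{\cite[Example 3.24]{DK2}}]\label{Ex:DK}
On a two-point space let $\sigma_1,\sigma_2$ be the two bijections and $\tau_1,\tau_2$ the two constant maps. The systems are piecewise conjugate, but $\cS_\sigma$ and $\cS_\tau$ are not completely isometrically isomorphic.
\end{example}

The introduction of \cite{DK2} leaves open whether such a failure can occur for algebraic isomorphism. Ramsey \cite{Ram} settled the isometric problem: two semicrossed products are (completely) isometrically isomorphic exactly when the systems are partition conjugate, a notion recalled in Section 4. For tensor algebras, the completely isometric classification of unital systems is due to Katsoulis and Ramsey \cite{KR}, following Kakariadis and Katsoulis \cite{KK}, and Bilich \cite{Bil} showed that piecewise conjugacy does not suffice when $n=4$. Bounded isomorphisms have been studied by Dor-On \cite{Dor} for tensor algebras of weighted partial systems, and by Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS} for function algebras on noncommutative operator balls. To our knowledge, the algebraic classification of the algebras $\cS_\sigma$ has remained open for every $n\ge2$.

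Section 2 replaces an arbitrary isomorphism by a graded one, given by a matrix of functions. Section 3 computes the norm of such a map exactly, in terms of products along orbits. Section 4 introduces almost partition conjugacy and shows that it yields completely bounded isomorphisms.

Section 5 contains the main result, Theorem \ref{Thm:main}: semicrossed products are algebraically isomorphic if and only if the systems are almost partition conjugate. In particular the algebras of Example \ref{Ex:DK} are not isomorphic. The invariant involves a matrix of functions. On paracompact spaces this matrix can be replaced by an open cover when $n\le3$ or the space is totally disconnected, but not in general when $n=4$. We also show that Ramsey's theorem holds with ``isometric'' weakened to $\|\Theta\|\|\Theta^{-1}\|<\sqrt2$, and that this constant is sharp.

Lastly, Ramsey proved that $\cA_\sigma$ and $\cS_\sigma$ are completely isometrically isomorphic exactly when the $\sigma_i$ have disjoint ranges, while Duncan \cite{Dun} had found a system for which they are isomorphic, but not completely isometrically. Section 6 describes all systems for which they are isomorphic.

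\section{Isomorphisms and intertwiners}

The number of maps is an isomorphism invariant \cite{DK2}, so all systems have $n$ maps. The generators belonging to $\tau$ are written $\ft_j$. A {\bf covariant representation} $(\pi,S)$ consists of a nondegenerate $*$-representation $\pi$ of $C_0(X)$ and contractions $S_i$ with $\pi(f)S_i=S_i\pi(f\circ\sigma_i)$. We extend $\pi$ to bounded Borel functions by its regular spectral measure. The covariance relations persist, since continuous images of finite Radon measures are Radon.

We use the following basic facts from \cite{DK2}, valid for both algebras. For a word $w=i_1\cdots i_k$ put $\fs_w=\fs_{i_1}\cdots\fs_{i_k}$ and $\sigma_w=\sigma_{i_1}\circ\dots\circ\sigma_{i_k}$. The {\bf polynomials}, finite sums $\sum\fs_wf_w$ with $f_w\in C_c(X)$, form a dense subalgebra. Each $x\in X$ has a row contractive {\bf orbit representation} on $\ell^2(\mb F_n^+)$, given by $f\xi_w=f(\sigma_w(x))\xi_w$ and $\fs_i\xi_w=\xi_{iw}$. Every element $a$ is the Ces\`aro sum of a unique series $\sum\fs_wa_w$ with $a_w\in C_0(X)$ and $\|a_w\|\le\|a\|$. If $\Gamma_z$ is the gauge automorphism $\fs_i\mapsto z\fs_i$, then
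\[
\Phi_k(a)=\int_{\mb T}\bar z^k\Gamma_z(a)\,dz=\sum_{|w|=k}\fs_wa_w .
\]
The ideal $\cJ_k=\bigcap_{l<k}\ker\Phi_l$ is the closed span of the $k$-fold products from $\cJ_1$. The characters are the maps $\chi_{x,\lambda}(\fs_wf)=\lambda_wf(x)$. Here $\lambda$ lies in the closed polydisc for $\cS_\sigma$ and in the closed ball for $\cA_\sigma$, and $\lambda_i=0$ unless $\sigma_i(x)=x$.

\begin{definition}
Let $\sigma$ and $\tau$ be systems on $X$. An {\bf intertwiner} from $\sigma$ to $\tau$ is a matrix $u\in M_n(C_b(X))$ such that $u_{ji}(x)=0$ unless $\tau_j(x)=\sigma_i(x)$. It is {\bf invertible} if it is invertible in $M_n(C_b(X))$.
\end{definition}

The elements $\sum_j\ft_ju_{ji}$ satisfy the covariance relations of $\sigma$. Hence there is a homomorphism $\Theta_u$ of the polynomial algebras with
\[
\Theta_u(f)=f,\qquad \Theta_u(\fs_if)=\sum_j\ft_ju_{ji}f .
\]
Put $I(x,y)=\{i:\sigma_i(x)=y\}$ and $J(x,y)=\{j:\tau_j(x)=y\}$. Then $u(x)$ is a direct sum of blocks $\mb C^{I(x,y)}\to\mb C^{J(x,y)}$. If $u$ is invertible, the blocks are square, $u^{-1}$ is an intertwiner from $\tau$ to $\sigma$, and $\Theta_{u^{-1}}=\Theta_u^{-1}$.

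Removing constant terms and passing to first Fourier coefficients is a familiar plan; compare \cite{KK,KR,Dor}. For semicrossed products the first step can be done with M\"obius maps.

\begin{lemma}\label{Lem:mobius}
Let $b_1,\dots,b_n\in C_b(X)$ satisfy $|b_i(x)|<1$ for all $x$, and $b_i(x)=0$ unless $\sigma_i(x)=x$. Then $\cS_\sigma$ has a completely isometric automorphism $M_b$ with $\chi_{x,b(x)}\circ M_b=\chi_{x,0}$ for all $x$.
\end{lemma}

\begin{proof}
For an operator $B$ with $\|B\|<1$, the map
\[
m_B(S)=-B+(1-BB^*)^{1/2}S(1-B^*S)^{-1}(1-B^*B)^{1/2}
\]
is a bijection of the closed unit ball with inverse $m_{-B}$ \cite{Har}. Put $d_i=(1-|b_i|^2)^{1/2}$, and first suppose that $\|b_i\|<1$ for all $i$. Since $b_i$ vanishes off the fixed points of $\sigma_i$, expanding the inverse gives
\begin{equation}\label{eq:mob}
m_{b_i}(\fs_i)f=-b_if+\sum_{k\ge0}\fs_i^{k+1}\big((d_i\bar b_i^{\,k})\circ\sigma_i\big)d_if .
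\end{equation}
The coefficient of each power $\fs_i^l$ vanishes wherever $\sigma_i^l\neq\sigma_i$. So the contractions $m_{b_i}(\fs_i)$ are covariant. They define a completely contractive endomorphism $M_b$ that fixes $C_0(X)$ and has inverse $M_{-b}$.

In general, $|b_i\circ\sigma_i|$ is bounded away from $1$ on the support of any $f\in C_c(X)$. By \eqref{eq:mob}, the automorphisms $M_{\theta b}$ and $M_{-\theta b}$ converge pointwise as $\theta\uparrow1$. The limits are mutually inverse complete contractions, and \eqref{eq:mob} gives $\chi_{x,b(x)}(M_b(\fs_if))=0$.
\end{proof}

\begin{proposition}\label{Prop:graded}
Let $\Theta$ be an algebraic isomorphism of $\cS_\sigma$ onto $\cB$, where $\cB$ is $\cS_\tau$ or $\cA_\tau$ for a system $(Y,\tau)$. Then $\Theta$ is bounded. Moreover, after $Y$ is identified with $X$ by a suitable homeomorphism, there is an invertible intertwiner $u$ with
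\[
\|\Theta_u\|\le\|\Theta\|\quad\text{and}\quad\|\Theta_{u^{-1}}\|\le\|\Theta^{-1}\|.
\]
\end{proposition}

\begin{proof}
Automatic continuity is due to Davidson and Katsoulis \cite{DK2}; here is an argument covering both cases. Let $L$ be left multiplication by $\ft_1$ on $\cB$, and put $R=\Theta^{-1}L\Theta$. Since $cR(a)=\Theta^{-1}(\Theta(c)\ft_1)a$ for all $a,c$, the closed graph theorem shows that $R$ is bounded. Let $\Sigma$ be the separating space of $\Theta$. Sinclair's stability lemma \cite[Lemma 1.6]{Sin} says that, when $\Theta R=L\Theta$ with $R,L$ bounded, the spaces $\overline{L^k\Sigma}$ are eventually constant. They lie in $\cJ_k$, so they are eventually zero. As $L$ is injective, $\Sigma=0$ and $\Theta$ is bounded.

For real $f\in C_0(X)$, the function $\lambda\mapsto\chi_{y,\lambda}(\Theta f)$ is real valued and a uniform limit of polynomials in $\lambda$, so it is constant. Thus composition with $\Theta$ sends all characters over $y$ to characters over one point $\gamma(y)$. The map $\gamma$ is continuous because $f\circ\gamma=\Phi_0(\Theta f)$. The same reasoning for $\Theta^{-1}$ gives a continuous inverse, and we identify $Y$ with $X$ by $\gamma$.

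Write $\chi_{x,\lambda}\circ\Theta=\chi_{x,h(x,\lambda)}$ and $b(x)=h(x,0)$. Each $b_i$ is continuous, since $b_if=\Phi_0\Theta(\fs_if)$. The function $h_i(x,\cdot)$ is a uniform limit of polynomials, is bounded by $1$, and takes the value $0$. By the maximum principle, $|b_i(x)|<1$. Replacing $\Theta$ by $\Theta M_b$, we may assume that $\Phi_0\Theta=\Phi_0$.

Now $\Theta(\cJ_k)=\cJ_k$ for all $k$, and $\Theta(f)-f\in\cJ_1$. So $\Phi_1\Theta$ is a bounded $C_0(X)$-bimodule map on the elements of degree one. Right linearity gives $\Phi_1\Theta(\fs_if)=\sum_j\ft_ju_{ji}f$ with $u_{ji}\in C_b(X)$. Left linearity gives $(g\circ\tau_j-g\circ\sigma_i)u_{ji}=0$ for all $g\in C_0(X)$, so $u$ is an intertwiner. The matrix obtained from $\Theta^{-1}$ is its inverse.

A monomial $a$ of degree $k\geq 1$ is a product of $k$ monomials of degree one. Hence $\Phi_k\Theta(a)=\Theta_u(a)$, and this also holds for $k=0$. Therefore
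\[
\Theta_u(a)=\int_{\mb T}\Gamma_{\bar z}\Theta\Gamma_z(a)\,dz
\]
for every polynomial $a$, and $\|\Theta_u\|\le\|\Theta\|$. The same applies to $\Theta^{-1}$.
\end{proof}

\section{The norm of a graded homomorphism}

An {\bf edge} of $\sigma$ is a pair $e=(x,i)$, with source $s(e)=x$, range $r(e)=\sigma_i(x)$ and {\bf colour} $i$. A {\bf path} is a finite sequence $\mu=e_1\cdots e_k$ with $s(e_l)=r(e_{l+1})$. Its range is $r(e_1)$ and its source is $s(e_k)$. Points are paths of length zero. Edges in a path are always counted with repetition.

\begin{definition}
A {\bf splitting} $p$ assigns a probability vector $p(y,i)\in\mb R^n$ to each $y\in X$ and each colour $i$, with no regularity assumed. Given an intertwiner $u$, the {\bf cost} of an edge is
\[
c_p(x,i)=\sum_{j=1}^n\frac{|u_{ji}(x)|^2}{p_j(\sigma_i(x),i)},
\]
where $0/0=0$ and $t/0=\infty$ for $t>0$. The cost $c_p(\mu)$ of a path is the product of the costs of its edges, and is infinite if one of them is. Put
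\[
K(u)=\inf_p\,\sup_\mu c_p(\mu)\in[1,\infty].
\]
\end{definition}

We will show that $K(u)=\|\Theta_u\|^2$. The lower bound for the norm rests on the next lemma. Its proof borrows the use of stationary strategies from dynamic programming; compare \cite{Orn}. With Section 6 in mind, we allow the domain to be either algebra. A {\bf block} is a one-element set of colours in the case of $\cS_\sigma$, and the set of all colours in the case of $\cA_\sigma$. In both cases $[\fs_i]_{i\in B}$ is a row contraction for each block $B$.

\begin{lemma}\label{Lem:potential}
Suppose that $\Theta_u$ is bounded as a map from $\cS_\sigma$ or $\cA_\sigma$ into $\cS_\tau$, and let $C=\|\Theta_u\|^2$. There is a function $W:X\to[1,C]$ such that
\begin{equation}\label{eq:pot}
\sum_{i\in B}\ \sum_{x\in\sigma_i^{-1}(y)}W(x)\Big|\sum_j\eta_j(x)u_{ji}(x)\Big|^2\le W(y)
\end{equation}
for all $y\in X$, all blocks $B$, and all finitely supported $\eta_1,\dots,\eta_n$ in the unit ball of $\ell^2(X)$.
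\end{lemma}

\begin{proof}
Note that $C\geq1$. Fix a finite set $F\subseteq X$ and $0<\theta<1$. For $W\in[1,2C]^F$ and $y\in F$, let $QW(y)$ be the maximum of the left side of \eqref{eq:pot} over all blocks and all $\eta_j$ in the unit ball of $\ell^2(F)$. The map
\[
W\longmapsto\min\{2C,\max\{1,\theta\,QW\}\}
\]
is order preserving on the complete lattice $[1,2C]^F$, so it has a fixed point $W$. We claim that $W\le C$.

Let $F_+=\{y\in F:W(y)>1\}$. For $y\in F_+$ choose $B^y$ and $\eta^y_j$ attaining $QW(y)$. Call an edge $e=(x,i)$ \emph{selected} if $x\in F$, $y=r(e)\in F_+$ and $i\in B^y$. For such an edge put $\ell(e)=\sum_j\eta_j^y(x)u_{ji}(x)$, and extend $\ell$ multiplicatively to paths. Then
\begin{equation}\label{eq:step}
W(y)\le\theta\sum_{e\text{ selected},\ r(e)=y}|\ell(e)|^2W(s(e)),\qquad y\in F_+ .
\end{equation}

Let $\pi$ be the diagonal representation of $C_0(X)$ on $\ell^2(F)$. Put $T_j\delta_x=\eta_j^y(x)\delta_y$ if $y=\tau_j(x)\in F_+$, and $T_j\delta_x=0$ otherwise. Each $T_jT_j^*$ is diagonal with entries at most $1$. So $(\pi,T)$ gives a contractive representation $\rho$ of $\cS_\tau$.

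Define sets of paths with range $y\in F$ as follows. If $k=0$ or $y\notin F_+$, let $\cP_k(y)=\{y\}$. Otherwise let $\cP_k(y)$ consist of the paths $e\nu$ with $e$ selected, $r(e)=y$ and $\nu\in\cP_{k-1}(s(e))$. Choose functions $g_x\in C_c(X)$, $x\in F$, with disjoint supports and $0\le g_x\le1=g_x(x)$. Define monomials by $a_y=g_y$ and $a_{e\nu}=g_{r(e)}\fs_ia_\nu$, where $i$ is the colour of $e$. Since $u$ is an intertwiner, $\rho\Theta_u(a_\mu)$ is $\ell(\mu)$ times the matrix unit taking $\delta_{s(\mu)}$ to $\delta_{r(\mu)}$.

Represent the domain of $\Theta_u$ isometrically by a covariant representation. Induction on $k$ gives $\sum_{\mu\in\cP_k(y)}a_\mu a_\mu^*\le g_y^2$, the inductive step being
\[
g_y\sum_{i\in B^y}\fs_i\Big(\sum_{x\in F}g_x^2\Big)\fs_i^*\,g_y\le g_y^2 .
\]
The range projections $P_x$ of the $g_x$ are mutually orthogonal, and $a_\mu=a_\mu P_{s(\mu)}$. Multiplying the row $(a_\mu)$ by the column $(z_\mu P_{s(\mu)})$ shows that, for scalars $z_\mu$,
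\[
\Big\|\sum_{\mu\in\cP_k(y)}z_\mu a_\mu\Big\|^2\le\max_{x\in F}\sum_{s(\mu)=x}|z_\mu|^2 .
\]
Let $N_x^2$ be the sum of $|\ell(\mu)|^2$ over those $\mu\in\cP_k(y)$ with source $x$. Take $z_\mu=\overline{\ell(\mu)}/N_{s(\mu)}$, with $0/0=0$. Then $a=\sum z_\mu a_\mu$ is a contraction, and row $y$ of $\rho\Theta_u(a)$ is $(N_x)_{x\in F}$. Hence
\[
\sum_{\mu\in\cP_k(y)}|\ell(\mu)|^2\le C .
\]
Each $\mu\in\cP_k(y)$ either has length $k$ or has $W(s(\mu))=1$. Iterating \eqref{eq:step} therefore gives
\[
W(y)\le\sum_{\mu\in\cP_k(y)}\theta^{|\mu|}|\ell(\mu)|^2W(s(\mu))\le C\max\{1,2C\theta^k\}.
\]
Letting $k\to\infty$ proves the claim.

As $W<2C$, the fixed point equation gives $\theta\,QW\le W$. Extend $W$ by $1$ outside $F$. Any cluster point of these functions in the compact space $[1,C]^X$, as $F\uparrow X$ and $\theta\uparrow1$, satisfies \eqref{eq:pot}.
\end{proof}

\begin{theorem}\label{Thm:norm}
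For every intertwiner $u$, the map $\Theta_u$ from the polynomials of $\cS_\sigma$ to $\cS_\tau$ satisfies
\[
\|\Theta_u\|^2=\|\Theta_u\|_{cb}^2=K(u).
\]
When this number is finite, the infimum defining $K(u)$ is attained.
\end{theorem}

\begin{proof}
Suppose first that $C=\|\Theta_u\|^2<\infty$, and take $W$ from Lemma \ref{Lem:potential}. Fix $y$, $i$ and a nonempty finite set $F\subseteq\sigma_i^{-1}(y)$, and put $f_j=W^{1/2}u_{ji}$. For a probability vector $\omega$ on $F$ let
\[
N_j=\Big(\sum_{x\in F}\omega_x|f_j(x)|^2\Big)^{1/2},\qquad \eta_j(x)=\sqrt{\omega_x}\,\overline{f_j(x)}/N_j ,
\]
with $\eta_j=0$ if $N_j=0$. Let $q$ run over the strictly positive probability vectors in $\mb R^n$. By the Cauchy--Schwarz inequality and \eqref{eq:pot},
\[
\inf_q\sum_x\omega_x\sum_j\frac{|f_j(x)|^2}{q_j}=\Big(\sum_jN_j\Big)^2=\Big(\sum_x\sqrt{\omega_x}\sum_j\eta_j(x)f_j(x)\Big)^2\le W(y).
\]
The expression being minimized is continuous, convex in $q$ and linear in $\omega$, and $\omega$ ranges over a compact convex set. So the minimax theorem \cite{Sion} gives
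\[
\inf_q\max_{x\in F}\sum_j|f_j(x)|^2/q_j\le W(y).
\]
These sums are lower semicontinuous on the closed simplex. By compactness, one probability vector $p(y,i)$ makes them at most $W(y)$ for all $x\in\sigma_i^{-1}(y)$. We obtain a splitting with $c_p(e)W(s(e))\le W(r(e))$ for every edge. Hence $c_p(\mu)\le C$ for every path.

Conversely, let $p$ be a splitting with $C=\sup_\mu c_p(\mu)<\infty$. It remains to show that $\|\Theta_u\|_{cb}^2\le C$. The function $W^*(y)=\sup\{c_p(\mu):r(\mu)=y\}$ takes values in $[1,C]$ and satisfies $c_p(e)W^*(s(e))\le W^*(r(e))$. It need not be measurable, so we construct a substitute. Let $q$ now run over the strictly positive rational probability vectors. Put $W_0=1$ and
\[
h_{k,i,q}(y)=\sup_{x\in\sigma_i^{-1}(y)}W_k(x)\sum_j\frac{|u_{ji}(x)|^2}{q_j},\qquad
W_{k+1}=\max\Big\{1,\max_i\inf_qh_{k,i,q}\Big\},
\]
where $\sup\emptyset=0$. For each $\varepsilon>0$ some $q$ dominates $(1-\varepsilon)p(y,i)$, so induction gives $W_k\le W_{k+1}\le W^*$. Proper maps are closed and have compact fibres. Hence the fibrewise supremum of a nonnegative upper semicontinuous function is upper semicontinuous, and by induction all $h_{k,i,q}$ and $W_k$ are upper semicontinuous. Thus $W=\lim_k W_k$ is a Borel function with values in $[1,C]$.

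Let $(\pi,T)$ be a covariant representation of $\tau$ and put $S_i=\sum_jT_j\pi(u_{ji})$. Fix $i$ and $k$, and consider
\[
R=\pi(W_{k+1})^{-1/2}S_i\,\pi(W_k)^{1/2}=\sum_jT_j\pi(f_j),\qquad
f_j=u_{ji}\Big(\frac{W_k}{W_{k+1}\circ\sigma_i}\Big)^{1/2}.
\]
Given $\varepsilon>0$, partition $X$ into countably many Borel sets $E$, on each of which $h_{k,i,q}\le(1+\varepsilon)W_{k+1}$ for a single $q$. On $E'=\sigma_i^{-1}(E)$ we have $\sum_j|f_j|^2/q_j\le1+\varepsilon$. Therefore
\[
\pi(1_E)R=R\,\pi(1_{E'})=\sum_j(\sqrt{q_j}\,T_j)\,\pi(1_{E'}f_j/\sqrt{q_j})
\]
has norm at most $(1+\varepsilon)^{1/2}$. These pieces of $R$ have orthogonal ranges and orthogonal initial spaces. It follows that $\|R\|\le1$.

Letting $k\to\infty$, we see that the operators $\pi(W)^{-1/2}S_i\pi(W)^{1/2}$ are contractions. Together with $\pi$ they form a covariant representation of $\sigma$. Thus the composition of $\Theta_u$ with $(\pi,T)$ is similar, by $\pi(W)^{1/2}$, to a complete contraction. Hence $\|\Theta_u\|_{cb}^2\le C$.
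\end{proof}

Combining this with Proposition \ref{Prop:graded} gives the distance between two semicrossed products.

\begin{corollary}\label{Cor:distance}
Over all algebraic isomorphisms $\Theta:\cS_\sigma\to\cS_\tau$,
\[
\inf\|\Theta\|\|\Theta^{-1}\|=\inf\|\Theta\|_{cb}\|\Theta^{-1}\|_{cb}=\inf\big(K(u)K(u^{-1})\big)^{1/2}.
\]
The last infimum is over all identifications of the two spaces by a homeomorphism and all invertible intertwiners $u$.
\end{corollary}

\section{Almost partition conjugacy}

Following Ramsey \cite{Ram}, two systems are {\bf partition conjugate} if their spaces can be identified by a homeomorphism so that there are clopen sets $V_{i,j}$ with these properties:
\begin{itemize}
\item[(P1)] each row and each column of the array $(V_{i,j})$ partitions $X$;
\item[(P2)] $\sigma_i=\tau_j$ on $V_{i,j}$;
\item[(P3)] $\sigma_i^{-1}(\sigma_i(V_{i,j}))=V_{i,j}=\tau_j^{-1}(\tau_j(V_{i,j}))$.
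\end{itemize}
We relax this one edge at a time. Let $\bfe_1,\dots,\bfe_n$ be the standard basis of $\mb C^n$.

\begin{definition}
An edge $(x,i)$ with range $y$ is {\bf matched} by an intertwiner $u$ if, for some $j$,
\[
\sigma_i^{-1}(y)=\tau_j^{-1}(y)\quad\text{and}\quad u(x')\bfe_i\in\mb T\bfe_j\ \text{ for all }x'\in\sigma_i^{-1}(y).
\]
Two systems are {\bf almost partition conjugate} if, after their spaces are identified by a homeomorphism, there are an invertible intertwiner $u$ and an integer $N$ such that no path contains more than $N$ unmatched edges.
\end{definition}

\begin{lemma}\label{Lem:zero}
Let $u$ be an invertible intertwiner whose columns are everywhere unimodular multiples of basis vectors. The sets $V_{i,j}=\{x:u_{ji}(x)\ne0\}$ are clopen and satisfy {\rm(P1)} and {\rm(P2)}. For $x\in V_{i,j}$, the edge $(x,i)$ with range $y$ is matched if and only if $\sigma_i^{-1}(y)\cup\tau_j^{-1}(y)\subseteq V_{i,j}$. Consequently, partition conjugacy is the case $N=0$ of almost partition conjugacy.
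\end{lemma}

\begin{proof}
The first assertion holds because $|u_{ji}|$ is continuous and $(|u_{ji}(x)|)$ is a permutation matrix. If both fibres lie in $V_{i,j}$, they are equal by (P2) and the edge is matched. The converse is immediate. So every edge is matched exactly when (P3) holds. Finally, an intertwiner with $N=0$ has the stated form, and a partition conjugacy gives the intertwiner $u_{ji}=1_{V_{i,j}}$.
\end{proof}

\begin{theorem}\label{Thm:sufficient}
If $u$ implements an almost partition conjugacy, then $\Theta_u$ extends to a completely bounded isomorphism of $\cS_\sigma$ onto $\cS_\tau$ with completely bounded inverse. If $N=0$, it is completely isometric.
\end{theorem}

\begin{proof}
Whether an edge is matched depends only on its range $y$ and colour $i$. Let $p(y,i)=\bfe_j$ if such edges are matched with index $j$, and let $p(y,i)$ be uniform otherwise. Matched edges cost $1$ and the others cost at most $n\|u\|^2$. So $K(u)\le\max\{1,n\|u\|^2\}^N$.

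If every $\sigma$-edge from $x$ to $y$ is matched by $u$, then every $\tau$-edge from $x$ to $y$ is matched by $u^{-1}$, because the corresponding block of $u(x)$ is square and invertible. Given a $\tau$-path, we can therefore choose a $\sigma$-path through the same points with at least as many unmatched edges. So $u^{-1}$ satisfies the definition with the same $N$, and $K(u^{-1})\le\max\{1,n\|u^{-1}\|^2\}^N$. Now apply Theorem \ref{Thm:norm}.
\end{proof}

The new relation is strictly weaker than partition conjugacy, both for finite systems and for homeomorphisms of an interval.

\begin{example}\label{Ex:finite}
Let $X=\{1,\dots,6\}$ and
\[
\sigma_1(1)=\sigma_1(2)=3,\qquad\sigma_2(1)=4,\qquad\sigma_2(2)=5,
\]
with all other values equal to $6$. Obtain $\tau$ by exchanging the two maps at the point $2$. Let $u$ be the flip matrix at $2$ and the identity elsewhere. The only unmatched edges are the two with range $3$. Taking $p(3,1)=(\frac12,\frac12)$ shows that $K(u)\le2$. On each fibre of $\tau_j$ the $j$th column of $u^{-1}$ is a constant basis vector, so $K(u^{-1})=1$. Hence $\|\Theta_u\|\|\Theta_u^{-1}\|\le\sqrt2$. The systems are not partition conjugate, since $\sigma_1$ has a fibre with exactly two points and neither $\tau_j$ does.
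\end{example}

\begin{example}
Let $\sigma_1,\sigma_2$ be increasing homeomorphisms of $[0,1]$ with $x<\sigma_1(x)\le\sigma_2(x)$ on $(0,1)$, the second inequality being an equality exactly on $[\frac13,\frac23]$. Obtain $\tau$ by exchanging the maps on $[\frac23,1]$. Let $u$ be the identity on $[0,\frac13]$, the flip on $[\frac23,1]$, and a path of unitaries in between. Only edges with source in $[\frac13,\frac23]$ can be unmatched, and a path leaves this interval for good after a bounded number of them. So $\cS_\sigma$ and $\cS_\tau$ are isomorphic. On a connected space, partition conjugacy is conjugacy up to relabelling. That fails here, because $\tau_1-\tau_2$ changes sign and $\sigma_1-\sigma_2$ does not.
\end{example}

\section{The characterization theorem}

An isomorphism supplies an intertwiner of finite cost. We show that its splittings are close to basis vectors at all but boundedly many steps of any path, and then round off its small entries.

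\begin{theorem}\label{Thm:main}
For systems $(X,\sigma)$ and $(Y,\tau)$ the following are equivalent.
\begin{enumerate}
\item $C_0(X)\times_\sigma\mb F_n^+$ and $C_0(Y)\times_\tau\mb F_n^+$ are isomorphic as algebras.
\item They are completely boundedly isomorphic.
\item The systems are almost partition conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Thm:sufficient}, only (1)$\Rightarrow$(3) needs proof. By Proposition \ref{Prop:graded} and Theorem \ref{Thm:norm} we may assume that $X=Y$ and that there are an invertible intertwiner $u$ with inverse $v$, a splitting $p$ for $u$ and a splitting $p'$ for $v$, such that all paths of either system cost at most some $C\geq1$. Choose $L\geq1$ bounding $\|u\|$ and $\|v\|$, and put
\[
\varepsilon=\frac1{2nL},\qquad\delta=\frac{\varepsilon^2}{4CL^4}.
\]

Suppose that there is an edge from $x$ to $y$. Write $I=I(x,y)$ and $J=J(x,y)$, let $U$ be the corresponding block of $u(x)$, and put
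\[
\kappa(x,y)=\max_{i\in I}c_p(x,i)\cdot\max_{j\in J}c_{p'}(x,j).
\]
We have $\|U\bfe_i\|^2\le\|p(y,i)\|_\infty\,c_p(x,i)$, and similarly for $U^{-1}$. Hadamard's inequality gives
\[
1=|\det U|^2|\det U^{-1}|^2\le\kappa(x,y)^{|I|}\prod_{i\in I}\|p(y,i)\|_\infty\prod_{j\in J}\|p'(y,j)\|_\infty .
\]
So $\kappa(x,y)\ge1$, and each supremum norm in this product is at least $\kappa(x,y)^{-n}$. Call an edge from $x$ to $y$ \emph{good} if $\kappa(x,y)^{-n}\ge1-\delta$. The product of $\kappa$ along a path is the cost of some $\sigma$-path times the cost of some $\tau$-path, so it is at most $C^2$. Hence a path has at most $2n\delta^{-1}\log C$ edges that are not good. It now suffices to find an invertible intertwiner that matches every good edge.

Let $\psi(z)=z\max\{0,1-\varepsilon/|z|\}$, with $\psi(0)=0$. The matrix $u'=(\psi(u_{ji}))$ is an intertwiner with $\|u'-u\|\le n\varepsilon=1/(2L)$, so it is invertible. Divide each column by its length to get an invertible intertwiner $\tilde u$. If all entries of $u(x')\bfe_i$ other than the $j$th have modulus at most $\varepsilon$, then $\tilde u(x')\bfe_i\in\mb T\bfe_j$, and in particular $\tau_j(x')=\sigma_i(x')$.

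Let $(x,i)$ be a good edge with range $y$, and choose $j$ with $p_j(y,i)\ge1-\delta$. For every $x'\in\sigma_i^{-1}(y)$,
\[
\sum_{l\ne j}|u_{li}(x')|^2\le\delta\,c_p(x',i)\le\delta C\le\varepsilon^2 .
\]
Thus $\tilde u(x')\bfe_i\in\mb T\bfe_j$ on $\sigma_i^{-1}(y)$, and $\sigma_i^{-1}(y)\subseteq\tau_j^{-1}(y)$.

In particular $j\in J(x,y)$, so $p'_{k}(y,j)\ge1-\delta$ for some $k$. For $x'\in\tau_j^{-1}(y)$ the same estimate gives
\[
v(x')\bfe_j=\lambda\bfe_k+\xi,\qquad\|\xi\|\le\sqrt{\delta C}=\frac{\varepsilon}{2L^2}.
\]
Since $\|v(x')\bfe_j\|\ge1/L$, we have $|\lambda|\ge1/(2L)$. Then $u(x')\bfe_k=\lambda^{-1}(\bfe_j-u(x')\xi)$, whose entries other than the $j$th have modulus at most $\varepsilon$. So $\tilde u(x')\bfe_k\in\mb T\bfe_j$ and $\sigma_k(x')=y$. Taking $x'=x$ and using the invertibility of $\tilde u(x)$, we get $k=i$. Therefore $\tau_j^{-1}(y)\subseteq\sigma_i^{-1}(y)$, and $(x,i)$ is matched by $\tilde u$.
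\end{proof}

In Example \ref{Ex:DK} the nonempty fibres of the $\sigma_i$ have one point and those of the $\tau_j$ have two. No edge can be matched, so the algebras are not isomorphic. This answers the question of Davidson and Katsoulis. More generally, recurrence rules out unmatched edges.

\begin{corollary}
Suppose that each $\sigma_i$ is an open map, and that for every $i$ and every nonempty open set $U$ there is a word $w$ with $\sigma_w\sigma_i(U)\cap U\ne\emptyset$. If $\cS_\sigma$ is algebraically isomorphic to $\cS_\tau$, then the systems are partition conjugate and the algebras are completely isometrically isomorphic.
\end{corollary}

\begin{proof}
Take $u$ from Theorem \ref{Thm:main} and fix $i$. Given a nonempty open set $U_0$, choose words $w_k$ inductively so that $U_{k+1}=U_k\cap(\sigma_{w_k}\sigma_i)^{-1}(U_k)$ is nonempty. Each point of $U_k$ is the source of a path containing at least $k+1$ edges from $U_0\times\{i\}$. Hence the set of $x$ for which $(x,i)$ is unmatched has empty interior.

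The open set where $u(x)\bfe_i\notin\bigcup_j\mb T\bfe_j$ is therefore empty, and Lemma \ref{Lem:zero} applies. Each $\tau_j$ is open, by (P1) and (P2). The set of $x\in V_{i,j}$ with $(x,i)$ unmatched is
\[
V_{i,j}\cap\Big(\sigma_i^{-1}\sigma_i(X\setminus V_{i,j})\cup\tau_j^{-1}\tau_j(X\setminus V_{i,j})\Big).
\]
This set is open, so it is empty too.
\end{proof}

Next we ask whether the matrix can be removed from the invariant. Let $\{V_\alpha\}$ be an open cover giving a piecewise conjugacy. Say that an edge $(x,i)$ with range $y$ is {\bf matched by the cover} if, for some $j$, we have $\sigma_i^{-1}(y)=\tau_j^{-1}(y)$ and this fibre meets only those $V_\alpha$ with $\alpha(i)=j$. Call the piecewise conjugacy {\bf bounded} if the number of unmatched edges in a path is bounded. The idea of interpolating between permutation matrices when $n\le3$ comes from \cite{DK2}.

\begin{theorem}\label{Thm:cover}
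If $\cS_\sigma$ and $\cS_\tau$ are algebraically isomorphic, then the systems admit a bounded piecewise conjugacy. The converse holds when $X$ is paracompact and one of the following is true: $n\le3$; $X$ is totally disconnected; no two of the $\sigma_i$ agree on a nonempty open set.
\end{theorem}

\begin{proof}
Given $u$ from Theorem \ref{Thm:main}, the open sets
\[
V_\alpha=\{x:u_{\alpha(i),i}(x)\ne0\text{ for all }i\}
\]
cover $X$, because $\det u$ has no zeros. They give a piecewise conjugacy that matches every edge matched by $u$.

Conversely, let $\{\phi_\alpha\}$ be a partition of unity subordinate to a bounded piecewise conjugacy $\{V_\alpha\}$. Put $\zeta=\exp(2\pi\sqrt{-1}/3)$ and
\[
m_{ji}=\sum_{\alpha(i)=j}\phi_\alpha,\qquad u_{ii}=\zeta m_{ii},\qquad u_{ji}=m_{ji}\quad(j\ne i).
\]
Then $u$ is an intertwiner that matches every edge matched by the cover. We must check that it is invertible.

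If $X$ is totally disconnected, the cover is refined by a clopen partition. If no two $\sigma_i$ agree on a nonempty open set, the $V_\alpha$ are already disjoint. In these cases we take the $\phi_\alpha$ to be characteristic functions, and $u$ is unitary. In general,
\[
\det u=\sum_\alpha\operatorname{sgn}(\alpha)\,\zeta^{\operatorname{fix}(\alpha)}\prod_im_{\alpha(i),i},
\]
where $\operatorname{fix}(\alpha)$ counts fixed points. For $n=3$ the coefficients are $1$ and $-\zeta$, with real part at least $\frac12$. For $n\le2$ they are among $\zeta,\zeta^2,-1$, with real part at most $-\frac12$. So for $n\le3$ we have $|\det u|\ge\frac12\sum_\alpha\phi_\alpha^n\ge\frac12(n!)^{-n}$.
\end{proof}

The bound $n\le3$ cannot be raised.

\begin{example}
Bilich \cite{Bil} constructed piecewise conjugate systems $(Z,\sigma')$ and $(Z,\tau')$ of four maps on a compact space whose tensor algebras are not completely isometrically isomorphic. No identification of the spaces admits an invertible intertwiner $u$. Indeed, $\hat u=u(u^*u)^{-1/2}$ would be a unitary intertwiner, and $\Theta_{\hat u}$ would be a completely isometric isomorphism of the tensor algebras.

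On $X=Z\times\{0,1,2,3\}$ define
\begin{gather*}
\sigma_i(z,0)=\sigma_i(z,1)=(z,0),\qquad\sigma_i(z,2)=(\sigma_i'(z),1),\\
\sigma_1(z,3)=(z,2),\qquad\sigma_i(z,3)=(z,1)\quad(i\ge2),
\end{gather*}
and define $\tau$ from $\tau'$ in the same way. Use the given cover on level $2$ and the identity permutation on the other levels. All edges into level $0$ are matched, so this piecewise conjugacy is bounded.

Suppose that $\cS_\sigma$ and $\cS_\tau$ were isomorphic. The homeomorphism $\gamma$ of Proposition \ref{Prop:graded} preserves the existence of an edge between two points. It preserves level $0$, the set of points with a loop, and then in turn levels $1$, $2$ and $3$. So $\gamma(z,k)=(\gamma_k(z),k)$. The edges leaving level $3$ force $\gamma_1=\gamma_3=\gamma_2$. Restricting the intertwiner to level $2$ now gives an invertible intertwiner between $\sigma'$ and a conjugate of $\tau'$, a contradiction.
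\end{example}

We finish this section with the sharp form of Ramsey's theorem. The selection of large entries follows the proof of the Amir--Cambern theorem \cite{Amir,Cam}.

\begin{theorem}\label{Thm:gap}
If there is an isomorphism $\Theta:\cS_\sigma\to\cS_\tau$ with $\|\Theta\|\|\Theta^{-1}\|<\sqrt2$, then the systems are partition conjugate. The statement is false for every larger constant.
\end{theorem}

\begin{proof}
Example \ref{Ex:finite} gives the last assertion. For the first, take $u$ from Proposition \ref{Prop:graded}, and put $v=u^{-1}$, $a=\|\Theta_u\|$ and $b=\|\Theta_v\|$. Then $1\le ab<\sqrt2$. By Theorem \ref{Thm:norm} there is a splitting $p$ with all costs at most $a^2$. The Cauchy--Schwarz inequality gives $\sum_j|u_{ji}|\le a$, and likewise $\sum_i|v_{ij}|\le b$.

Since $\sum_iu_{ji}v_{ij}=1$, each row of $u(x)$ has an entry of modulus at least $1/b$. Since $a<2/b$, each column has at most one. So the closed sets $V_{i,j}=\{|u_{ji}|\ge1/b\}$ satisfy (P1), hence are clopen, and they satisfy (P2). For $x\in V_{i,j}$,
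\[
p_j(\sigma_i(x),i)\ge|u_{ji}(x)|^2/a^2\ge(ab)^{-2}>\tfrac12 .
\]
Thus $j$ is determined by $i$ and $\sigma_i(x)$, which is the first equality in (P3). By symmetry, the sets $V'_{i,j}=\{|v_{ij}|\ge1/a\}$ satisfy (P1) and the second equality in (P3).

It remains to prove that $V_{i,j}\subseteq V'_{i,j}$, since equality then follows from (P1). Suppose that $x\in V_{i,j}\setminus V'_{i,j}$. At $x$ we have $|u_{jk}|\le a-1/b$ for $k\ne i$, and $|v_{ij}|\le b-1/a$, because the large entries of those columns lie elsewhere. Hence
\[
1\le a|v_{ij}|+\Big(a-\frac1b\Big)(b-|v_{ij}|)=ab-1+\frac{|v_{ij}|}b\le ab-\frac1{ab}<1,
\]
a contradiction.
\end{proof}

\section{The tensor algebra}

Let $O_\sigma=\bigcup_{i\ne j}\sigma_i(X)\cap\sigma_j(X)$, a closed set. Ramsey's criterion \cite{Ram} for $\cA_\sigma$ and $\cS_\sigma$ to be completely isometrically isomorphic is that $O_\sigma$ be empty. For algebraic isomorphism, a bounded number of visits is again allowed.

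\begin{theorem}
For a system $(X,\sigma)$ the following are equivalent.
\begin{enumerate}
\item $\cA_\sigma$ and $\cS_\sigma$ are isomorphic as algebras.
\item The canonical map $\cS_\sigma\to\cA_\sigma$ has a completely bounded inverse.
\item For some $N$, no path has more than $N$ edges with range in $O_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). Let $\nu(y)\le N$ be the largest number of such edges in a path with range $y$. Each set $\{\nu\ge k\}$ is a countable union of images of closed sets under the closed maps $\sigma_w$, so $\nu$ is Borel. Put $W=n^\nu$. Let $g_i$ equal $1/n$ on $\sigma_i(X)\cap O_\sigma$, equal $1$ on the rest of $\sigma_i(X)$, and vanish elsewhere. Then $W/(W\circ\sigma_i)\le g_i\circ\sigma_i$ and $\sum_ig_i\le1$.

For a covariant representation $(\pi,S)$, the operators $R_i=\pi(W)^{-1/2}S_i\pi(W)^{1/2}$ satisfy
\[
R_iR_i^*\le S_i\pi(g_i\circ\sigma_i)S_i^*\le\pi(g_i).
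\]
So they form a covariant row contraction. The norms of $\cS_\sigma$ on polynomials are therefore at most $n^{N/2}$ times those of $\cA_\sigma$, at every matrix level. This proves (2), which clearly implies (1).

Assume (1). Proposition \ref{Prop:graded} gives a conjugate $\tau$ of $\sigma$ and a bounded isomorphism $\Theta_u:\cA_\sigma\to\cS_\tau$ with bounded inverse $\Theta_v$, where $v=u^{-1}$. It is enough to prove (3) for $\tau$. Take $W$ and $C$ from Lemma \ref{Lem:potential}. For a $\tau$-edge $e=(x,j)$ with range $y$, put
\[
\beta(e)=\sum_i|u_{ji}(x)|^2\ge\|v(x)\bfe_j\|^{-2}\ge\|v\|^{-2}.
\]
Taking $\eta_j=\delta_x$ and the other $\eta_l=0$ in \eqref{eq:pot} gives $\beta(e)W(x)\le W(y)$. If $y\in O_\tau$, there is an edge $(x',j')$ with range $y$ and $j'\ne j$. Taking also $\eta_{j'}=\pm\delta_{x'}$ and averaging over the sign gives $\beta(e)W(x)+\|v\|^{-2}\le W(y)$. In this case $\beta(e)W(x)\le\theta W(y)$, where $\theta=1-(C\|v\|^2)^{-1}<1$.

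Let $e_1\cdots e_k$ be a $\tau$-path, with $e_l=(x_l,j_l)$, and suppose that $N$ of its edges have range in $O_\tau$. Then $\prod_l\beta(e_l)\le C\theta^N$. Choose $f\in C_c(X)$ with $\|f\|=f(x_k)=1$. In the orbit representation at $x_k$, the element $\Theta_v(\ft_{j_1}\cdots\ft_{j_k}f)$ sends $\xi_\emptyset$ to a vector of length $\prod_l\|v(x_l)\bfe_{j_l}\|$. Hence
\[
\|\Theta_v\|^{-2}\le\prod_l\beta(e_l)\le C\theta^N,
\]
which bounds $N$.
\end{proof}

\end{document}
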